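\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathfrak{rr}}
\newcommand{\rrf}{\mathfrak{rr}_{f}}
\newcommand{\rri}{\mathfrak{rr}_{i}}
\newcommand{\rrfi}{\mathfrak{rr}_{fi}}
\newcommand{\sr}{\mathfrak{sr}}
\newcommand{\sz}{\mathfrak{sz}}
\newcommand{\cv}{\mathfrak{cv}}
\newcommand{\rea}{\mathfrak r}
\newcommand{\rp}{\mathfrak r_{\mathrm{part}}}
\newcommand{\bb}{\mathfrak b}
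\newcommand{\dd}{\mathfrak d}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\nonE}[1]{\operatorname{non}_{#1}(\mathcal M)}
\newcommand{\cofM}{\operatorname{cof}(\mathcal M)}
\newcommand{\cofN}{\operatorname{cof}(\mathcal N)}
\newcommand{\covED}{\operatorname{cov}^*(\mathcal{ED}_{\mathrm{fin}})}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[The subseries number and the rearrangement numbers]
{Determining the Subseries Number and Separating the Rearrangement Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodrigues's theorem $\rr=\nonM$ computes the maximum of $\bb$ and the
subrearrangement number $\sr$. We compute $\sr$ itself. In ZFC it equals
the subseries numbers $\sz$ and $\sz_o$ and the version of $\nonM$ in which
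any fixed proportion $\eps\in(0,1/2)$ of errors is tolerated. We also
characterize $\rrfi$, $\rri$, and $\sz_i$ up to a maximum with $\cofN$, and
we prove the consistency of each of $\rri<\rrf$, $\cofN<\rrfi$,
$\rri<\sz_i$, and $\sz_i<\mathfrak c$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The sum of a conditionally convergent series can be destroyed by permuting
its terms or by omitting some of them. Blass, Brendle, Brian, Hamkins, Hardy,
and Larson \cite{BBBHHL} studied the least number $\rr$ of permutations that
suffice for all such series. Brendle, Brian, and Hamkins \cite{BBH} studied
the corresponding number $\sz$ for subseries, and the number $\sr$ obtained
when both operations are allowed. The subscripts $f$, $i$, and $o$ require
the outcome to be a new finite sum, an infinite sum, or oscillation. Precise
definitions are in Section~\ref{sec:preliminaries}.

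Rodrigues \cite{Rodrigues} recently proved that $\rr=\nonM$. The results of
\cite{BBBHHL,BBH} give $\rr=\max\{\bb,\sr\}$, so his theorem says that
\begin{equation}\label{eq:rodrigues}
 \max\{\bb,\sr\}=\nonM.
\end{equation}
He deduced that $\sr=\sz$ and that $\cofM\leq\rrfi$.
Equation~\eqref{eq:rodrigues} does not determine $\sr$ when $\sr<\bb$, which
happens in the Laver model \cite[Section~9]{BBH}. It also leaves the
following open. The first three items are among the inequalities whose
strictness is listed as unknown in \cite[Section~2]{BBH}.

\begin{question}\label{q:main}
Which of the following are consistent?
\[
 \sz<\sz_o,\qquad \sz_i<\mathfrak c,\qquad \rri<\max\{\dd,\sz_i\},\qquad
 \rri\neq\rrf,\qquad \cofM<\rrfi.
\]
\end{question}

We show that the first is false and that the other four are consistent.

Recall that $\nonM$ is the least size of a family of binary sequences such
that every pattern, prescribed on successive finite blocks, is matched by one
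member on infinitely many blocks. Let $\nonE\eps$ be the cardinal obtained
when each block carries a probability measure and a match may fail on a set
of measure $\eps$ (Definition~\ref{def:non}). Our first theorem removes
$\bb$ from \eqref{eq:rodrigues}.

\begin{theorem}[Main Theorem]\label{thm:main}
In ZFC, for every $0<\eps<1/2$,
\[
 \sr=\sz=\sz_o=\nonE\eps.
\]
\end{theorem}

The range of $\eps$ is optimal: $\nonE{1/2}$ is finite, and $\nonE0=\nonM$
exceeds $\sz$ in the Laver model.

For infinite sums, two other cardinals appear. Let $\cv$ be the least number
of compact convex subsets of $\mathbb R^\omega$ whose union is
$[-1,1]^\omega\setminus\ell^1$. Let $\rp$ be the version of the reaping
number $\rea$ for partial colorings (Definition~\ref{def:rp}).

\begin{theorem}\label{thm:bounds}
In ZFC,
\begin{enumerate}
\item $\cv\leq\rrfi\leq\rri\leq\max\{\cv,\cofN\}\leq\max\{\rea,\cofN\}$;
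\item $\rea\leq\rp\leq\sz_i\leq\max\{\rp,\cofN\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:models}
Each of the following is consistent relative to ZFC.
\begin{enumerate}
\item $\cofN=\aleph_1<\rrfi$.
\item $\rrfi=\rri=\aleph_1<\rrf$.
\item $\rri=\aleph_1<\sz_i$.
\item $\sz_i=\aleph_1<\mathfrak c$.
\end{enumerate}
\end{theorem}

\section{Notation and previous results}\label{sec:preliminaries}

We keep the notation of \cite{Rodrigues}. Thus
$\CC\subseteq\mathbb R^\omega$ consists of the conditionally convergent
series, and $S_j^\pi(a)=\sum_{n<j}a_{\pi(n)}$. For finite $F$ we write
$a(F)=\sum_{n\in F}a_n$, and for finitely supported $u$ we write
$\ip ua=\sum_nu(n)a_n$. Vectors indexed by a subset of $\omega$ are extended
by zero. Nonempty finite sets $F_0,F_1,\ldots$ are \emph{successive} if
$\max F_k<\min F_{k+1}$ for all $k$. The space $\mathbb R^\omega$ carries the
product topology. Our reference for the classical cardinals is
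\cite{Blass}.

\begin{definition}
The cardinal $\rrf$ is the least size of a family of permutations of $\omega$
such that every $a\in\CC$ is rearranged by some member to a finite sum
different from its own. Requiring the sum $\pm\infty$ gives $\rri$, allowing
either outcome gives $\rrfi$, and also allowing oscillation gives $\rr$.

The cardinal $\sz$ is the least size of a family
$\mathcal A\subseteq\mathcal P(\omega)$ such that for every $a\in\CC$ some
$\sum_{n\in A}a_n$ with $A\in\mathcal A$ diverges. Requiring divergence to
$\pm\infty$ gives $\sz_i$, and requiring that there be no limit in
$[-\infty,\infty]$ gives $\sz_o$. Finally, $\sr$ is defined like $\sz$, using
the series $\sum_na_{h(n)}$ for injections $h:\omega\to\omega$.
\end{definition}

All of these cardinals lie between $\aleph_1$ and $\mathfrak c$
\cite{BBBHHL,BBH}.

\begin{theorem}[{Rodrigues, \cite[Corollary~5.4]{Rodrigues}}]\label{thm:known}
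In ZFC, $\sr=\sz$ and $\max\{\bb,\sz\}=\rr=\nonM$.
\end{theorem}

\begin{definition}\label{def:non}
A \emph{pattern} consists of some $x\in\{-1,1\}^\omega$ and probability
measures $(\mu_k)_{k<\omega}$ on $\omega$ with successive finite supports.
A sequence $y\in\{-1,1\}^\omega$ \emph{$\eps$-matches} it if
\[
 \mu_k(\{n:y(n)\neq x(n)\})\leq\eps\quad\text{for infinitely many }k.
\]
Let $\nonE\eps$ be the least size of a set containing an $\eps$-match for
every pattern.
\end{definition}

By \cite[Theorem~5.2]{Blass}, $\nonE\eps\leq\nonE0=\nonM$. The closest earlier
notion is the almost splitting number of \cite{BBH}, an upper bound for
$\sz_o$ in which the error must tend to zero along a subsequence.

A \emph{block sequence} is a sequence $(u_k)$ of vectors with successive
finite supports and $\|u_k\|_1=1$. Every pattern gives the block sequence
$u_k(n)=x(n)\mu_k(\{n\})$, and every block sequence arises in this way. In
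these terms, $y$ is an $\eps$-match exactly when
\begin{equation}\label{eq:match}
 \ip{u_k}y\geq1-2\eps\quad\text{for infinitely many }k.
\end{equation}

\begin{definition}\label{def:rp}
Let $\rp$ be the least size of a family
$\mathcal R\subseteq\mathcal P(\omega)$ such that, whenever
$X_0,X_1\subseteq\omega$ are disjoint with infinite union, some
$R\in\mathcal R$ has infinite intersection with exactly one of $X_0,X_1$.
\end{definition}

Restricting to $X_1=\omega\setminus X_0$ gives the reaping number, so
$\rea\leq\rp\leq\mathfrak c$. The cardinal $\cofN$ enters through the next
lemma.

\begin{lemma}\label{lem:capture}
There is a family $\mathcal W$ of at most $\cofN$ sequences
$(I_k,V_k)_{k<\omega}$, where the $I_k$ are successive intervals,
$V_k\subseteq\mathbb Q^{I_k}$, and $|V_k|\leq k+1$, with the following
property. Given $t\in\mathbb R^\omega$, $g\in\omega^\omega$, and positive
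reals $\eta_k$, some member of $\mathcal W$ satisfies
\begin{enumerate}
\item $\min I_k\geq g(k)$ and $\max I_k\geq g(\min I_k)$ for all $k$;
\item for all large $k$ there is $v_k\in V_k$ with
$\|v_k-t\rest I_k\|_1<\eta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A family of $\dd$ functions that dominates everywhere yields $\dd\leq\cofN$
interval sequences sufficient for (1). By Bartoszy\'nski's characterization
of $\cofN$ \cite[Section~2.3]{BJ}, for countable sets $Q_k$ there is a family
of at most $\cofN$ sequences $(V_k)$, with $V_k\in[Q_k]^{\leq k+1}$, such
that each $(v_k)\in\prod_kQ_k$ eventually satisfies $v_k\in V_k$ for one of
them. Apply this to $Q_k=\mathbb Q^{I_k}$ for each interval sequence.
\end{proof}

Note that $\min I_k\geq k$ always holds. We also need the Steinitz lemma.

\begin{theorem}[Grinberg--Sevast'yanov, \cite{GS}]\label{thm:steinitz}
In a normed space of dimension at most $d$, finitely many vectors of norm at
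most $1$ with sum zero can be ordered so that all partial sums have norm at
most $d$.
\end{theorem}

Finally, we fix a way of turning sequences into series. Put
$b(n)=3^{(n+1)!}$ and $L_n=(n+1)b(n)$. Partition $\omega$ into successive
intervals $J_n$ of length $2L_n$, and let $z_n$ take the values $1/L_n$ and
$-1/L_n$ alternately on $J_n$. If $|t_n|\leq b(n)$ for all $n$, let
\begin{equation}\label{eq:hat}
 \widehat t=\sum_nt_nz_n.
\end{equation}
Partial sums of $\widehat t$ ending in $J_n$ have absolute value at most
$1/(n+1)$. Hence $\widehat t$ converges to $0$, and $\widehat t\in\CC$ if and
only if $t\notin\ell^1$.

\section{An amplification argument}\label{sec:amplification}

We start with the easier half of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:easy}
If $\eps<1/2$, then $\sz\leq\nonE\eps$. If $\eps<1/4$, then
$\sz_o\leq\nonE\eps$.
\end{lemma}

\begin{proof}
For $y\in\{-1,1\}^\omega$ put $A_y=\{n:y(n)=1\}$. Given $a\in\CC$, partition
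$\omega$ into successive intervals $I_k$ so that the numbers
$N_k=\|a\rest I_k\|_1$ satisfy $N_k\geq(k+1)(1+\sum_{j<k}N_j)$. Then
$u_k=(a\rest I_k)/N_k$ is a block sequence, and
\[
 2\sum_{\substack{n\in A_y\\ n\leq\max I_k}}a_n
 =\sum_{n\leq\max I_k}a_n+\sum_{j\leq k}N_j\ip{u_j}y
 =N_k\bigl(\ip{u_k}y+o(1)\bigr).
\]
If $\eps<1/2$ and $y$ satisfies \eqref{eq:match}, the subseries on $A_y$ is
therefore unbounded.

Now let $\eps<1/4$ and let $y$ satisfy \eqref{eq:match} for the block
sequence $(u_{2k}-u_{2k+1})/2$. For infinitely many $k$ we have both
$\ip{u_{2k}}y\geq1-4\eps$ and $\ip{u_{2k+1}}y\leq-(1-4\eps)$. So the
subseries on $A_y$ is unbounded in both directions.
\end{proof}

For the converse, fix $0<\eps<1/2$ and put $\theta=1-2\eps\in(0,1)$.

\begin{lemma}\label{lem:step}
Let $\mathcal F$ be a family of fewer than $\nonE\eps$ bounded real sequences.
There is a block sequence $(v_k)$ such that
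\[
 \limsup_k|\ip{v_k}f|\leq\theta\limsup_n|f(n)|\qquad(f\in\mathcal F).
\]
\end{lemma}

\begin{proof}
For $f\in\mathcal F$ and $q\in\mathbb Q$, let $y_{f,q}(n)$ be $1$ if $f(n)>q$
and $-1$ otherwise. Since $\nonE\eps$ is uncountable by
Lemma~\ref{lem:easy}, some pattern is $\eps$-matched by none of the sequences
$\pm y_{f,q}$. Its block sequence $(v_k)$ satisfies
$\limsup_k|\ip{v_k}{y_{f,q}}|\leq\theta$ for all $f$ and $q$.

Fix $f$, a rational $c>\limsup_n|f(n)|$, and an integer $L\geq1$. Put
$q_j=-c+2cj/L$. Whenever $|f(n)|<c$,
\[
 \Bigl|f(n)-\frac cL\sum_{j=1}^Ly_{f,q_j}(n)\Bigr|\leq\frac{2c}L.
\]
Hence $\limsup_k|\ip{v_k}f|\leq c\theta+2c/L$. Let $L\to\infty$ and let $c$
decrease to $\limsup_n|f(n)|$.
\end{proof}

We now iterate by taking blocks of blocks, as in James's proof that $\ell^1$
is not distortable \cite{James}.

\begin{lemma}\label{lem:amplify}
If $\mathcal A\subseteq\mathcal P(\omega)$ and
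$|\mathcal A|<\min\{\bb,\nonE\eps\}$, there is $a\in\CC$ such that
$\sum_{n\in A}a_n$ converges for every $A\in\mathcal A$.
\end{lemma}

\begin{proof}
We may assume that $\omega\in\mathcal A$. We construct block sequences
$(u^m_k)_{k<\omega}$ with
\begin{equation}\label{eq:power}
 \limsup_k|\ip{u_k^m}{1_A}|\leq\theta^m\qquad(A\in\mathcal A).
\end{equation}
Let $u^0_k$ be the $k$th unit vector. Given $(u_k^m)_k$, apply
Lemma~\ref{lem:step} to the sequences $f_A(j)=\ip{u_j^m}{1_A}$ to obtain
$(v_k)$, and put
\[
 u_k^{m+1}=\sum_jv_k(j)\,u_j^m.
\]
These vectors have successive supports and norm one. Moreover,
$\ip{u_k^{m+1}}{1_A}=\ip{v_k}{f_A}$, which gives \eqref{eq:power} for $m+1$.

For $A\in\mathcal A$ choose $h_A\in\omega^\omega$ such that
$|\ip{u_k^m}{1_A}|\leq2\theta^m$ whenever $k\geq h_A(m)$. Since
$|\mathcal A|<\bb$, one function $h$ eventually dominates every $h_A$. Choose
$k_m\geq h(m)$ so that the vectors $w_m=u^m_{k_m}$ have successive supports,
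and let
\[
 a=\sum_m\frac{w_m}{m+1}.
\]
Then $\|a\|_1=\infty$. For $A\in\mathcal A$ we have
$\sum_m|\ip{w_m}{1_A}|<\infty$, and any part of the $m$th block contributes at
most $1/(m+1)$ in absolute value. Thus $\sum_{n\in A}a_n$ converges. The case
$A=\omega$ shows that $a\in\CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\sz<\bb$, Lemma~\ref{lem:amplify} gives $\nonE\eps\leq\sz$. If
$\bb\leq\sz$, Theorem~\ref{thm:known} gives $\nonE\eps\leq\nonM=\sz$. By
Lemma~\ref{lem:easy}, $\sz=\nonE\eps$ for every $\eps\in(0,1/2)$, and then
\[
 \sz\leq\sz_o\leq\nonE{1/8}=\sz.
\]
The equality $\sr=\sz$ is in Theorem~\ref{thm:known}.
\end{proof}

\section{Three finite estimates}\label{sec:finite}

In this section $I$ is a finite set, $d\geq1$, and $V\subseteq\mathbb R^I$ has
at most $d$ elements. The first estimate combines the usual rounding argument
(compare \cite{BeckFiala}) with the Steinitz lemma.

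\begin{lemma}\label{lem:round}
Suppose that $\|v\|_\infty\leq\delta$ for $v\in V$, and let $p\in[0,1]^I$.
There are $F\subseteq\supp p$ and an ordering of $F$ such that, for every
$v\in V$ and every initial segment $E$ of $F$,
\[
 |v(F)-\ip pv|\leq d\delta\quad\text{and}\quad
 v(E)\geq\min\{0,v(F)\}-2d\delta.
\]
\end{lemma}

\begin{proof}
Take an extreme point $p'$ of the polytope of all $p'\in[0,1]^{\supp p}$ with
$\ip{p'}v=\ip pv$ for $v\in V$. At most $d$ coordinates of $p'$ lie in
$(0,1)$. So $F=\{n:p'(n)=1\}$ satisfies the first inequality. If
$F\neq\varnothing$, the vectors $(v(n)-v(F)/|F|)_{v\in V}$, for $n\in F$, have
sum zero and supremum norm at most $2\delta$. In the ordering given by
Theorem~\ref{thm:steinitz}, $v(E)$ is within $2d\delta$ of $v(F)|E|/|F|$.
\end{proof}

\begin{lemma}\label{lem:large}
If $\|v\|_1>2d^2$ for $v\in V$, there is $w\in[-1,1]^I$ with
$|\ip wv|\geq2$ for all $v\in V$.
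\end{lemma}

\begin{proof}
Let $w=\frac1d\sum_{v\in V}s_v\sgn(v)$, where the $s_v$ are independent and
uniform in $[-1,1]$. With the other variables fixed, $\ip wv$ is an affine
function of $s_v$ with slope $\|v\|_1/d>2d$. Hence $|\ip wv|<2$ has
probability less than $1/d$, and some choice avoids all these events.
\end{proof}

The partition by signs in the next proof is a finite version of the tame sets
of Brian and Larson \cite{BrianLarson}.

\begin{lemma}\label{lem:cells}
For $d\geq1$ and $0<\eta<1$ there are $N,\delta>0$ with the following
property. If $\|v\|_1\geq N$ and $\|v\|_\infty\leq\delta$ for $v\in V$, there
are pairwise disjoint sets $B_j\subseteq I$, $j<2^d$, such that for every
$v\in V$:
\begin{enumerate}
\item on each $B_j$, either $v\geq0$ or $v\leq0$;
\item for each $j$, either $|v(B_j)|\leq\eta$ or $|v(B_j)|\geq1$;
\item $|v(B_j)|\geq1$ for at least one $j$.
\end{enumerate}
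\end{lemma}

\begin{proof}
Put $L=d2^d$, $\rho=4/\eta$, $N=2^d\rho^{L+1}$, and $\delta=\eta/(2d)$.
Partition $I$ into cells $C_j$, $j<2^d$, some possibly empty, according to the
set $\{v\in V:v(n)\geq0\}$. There are at most $L$ numbers $|v(C_j)|$, so for
some $l\leq L$ none of them lies in $[\rho^l,\rho^{l+1})$.

Let $p_j=2\rho^{-l-1}1_{C_j}$. Each $|\ip{p_j}v|$ is less than $\eta/2$ or at
least $2$. The latter holds for some $j$, because
$\sum_j|v(C_j)|=\|v\|_1\geq N$. Lemma~\ref{lem:round} gives
$B_j\subseteq C_j$ with $|v(B_j)-\ip{p_j}v|\leq\eta/2$ for all $v\in V$.
\end{proof}

\section{Infinite sums and new finite sums}\label{sec:bounds}

The next three lemmas prove Theorem~\ref{thm:bounds}(1).

\begin{lemma}\label{lem:cv-lower}
$\cv\leq\rrfi$.
\end{lemma}

\begin{proof}
For a permutation $\pi$, a sign $\sigma\in\{-1,1\}$, and $m\geq1$, the set
\[
 \{t\in[-1,1]^\omega:\sigma S_j^\pi(\widehat t\,)\geq1/m
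 \text{ for all }j\geq m\}
\]
is compact and convex. It misses $\ell^1$, since for $t\in\ell^1$ every
rearrangement of $\widehat t$ has sum zero. When $\pi$ ranges over a witness
for $\rrfi$, these sets cover $[-1,1]^\omega\setminus\ell^1$.
\end{proof}

\begin{lemma}\label{lem:cv-upper}
$\rri\leq\max\{\cv,\cofN\}$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be a family of nonempty sets witnessing $\cv$. Each
$K\in\mathcal K$ is disjoint from the closed convex set
$B_m=\{t\in\mathbb R^\omega:\sum_{n\geq m}|t_n|\leq1\}$. By the Hahn--Banach
theorem, some finitely supported $w$ satisfies
$\sup_{t\in B_m}\ip wt<\min_{t\in K}\ip wt$. Such a $w$ is nonzero and
vanishes below $m$, and the supremum equals $\|w\|_\infty$. After
normalizing, we have vectors $w_m^K$ with
\[
 \min\supp w_m^K\geq m,\qquad\|w_m^K\|_\infty=1,\qquad
 \ip{w_m^K}t\geq1\quad(t\in K).
\]

To $K\in\mathcal K$ and $(I_k,V_k)_k\in\mathcal W$ we assign a permutation.
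Discard from $V_k$ the vectors with $\|v\|_\infty>2^{1-k}$. Apply
Lemma~\ref{lem:round} to the remaining ones and to
\[
 p_k=\tfrac12\bigl(1+w^K_{\min I_k}\bigr)\rest I_k,
\]
obtaining an ordered set $F_k\subseteq I_k$. Let $n_0<n_1<\cdots$ list
$\omega\setminus\bigcup_kF_k$. The permutation $\pi$ lists
$F_0,n_0,F_1,n_1,\ldots$, omitting any $n_k$ that does not exist.

Let $a\in\CC$. After multiplying by a positive constant, we may assume that
$a\in[-1,1]^\omega$, so $a\in K$ for some $K\in\mathcal K$. Choose $g$ such
that $g(k)\geq\max\supp w_k^K$ and $|a(I)|\leq2^{-k}$ for every finite
interval $I$ with $\min I\geq g(k)$. Apply Lemma~\ref{lem:capture} to $a$,
$g$, and $\eta_k=2^{-k}$, and consider the resulting $\pi$.

We have $\supp w^K_{\min I_k}\subseteq I_k$, so
$\ip{p_k}a\geq(1-2^{-k})/2$. For large $k$ the approximation $v_k$ exists and
was not discarded. The errors in Lemma~\ref{lem:round} are $O(k2^{-k})$.
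Hence, for large $k$, we have $a(F_k)\geq1/3$, and $a(E)\geq-1$ for every
initial segment $E$ of $F_k$. Also $\sum_{j\leq k}|a_{n_j}|=o(k)$, because
$a_n\to0$. So the partial sums of the rearranged series that end in
$F_k\cup\{n_k\}$ are at least $k/3-o(k)$, and its sum is $+\infty$.
\end{proof}

\begin{lemma}\label{lem:cv-r}
$\cv\leq\max\{\rea,\cofN\}$.
\end{lemma}

\begin{proof}
For $(I_k,V_k)_k\in\mathcal W$, let $w_k\in[-1,1]^{I_k}$ be given by
Lemma~\ref{lem:large} for the $v\in V_k$ with $\|v\|_1>2(k+1)^2$. For an
infinite set $R$ from a fixed witness for $\rea$, a sign $\sigma$, and
$m<\omega$, the set
\[
 \{t\in[-1,1]^\omega:\sigma\ip{w_k}t\geq1\text{ for all }k\in R\setminus m\}
\]
is compact, convex, and disjoint from $\ell^1$.

Given $t\in[-1,1]^\omega\setminus\ell^1$, apply Lemma~\ref{lem:capture} with
$\eta_k=1$ and with $g$ such that $\sum_{n=m}^{g(m)}|t_n|>2(m+1)^2+1$. For
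large $k$ we get $\|v_k\|_1>2(k+1)^2$, and so $|\ip{w_k}t|\geq1$. The sign of
$\ip{w_k}t$ is eventually constant on some $R$. Thus $t$ lies in one of the
displayed sets.
\end{proof}

The next two lemmas prove Theorem~\ref{thm:bounds}(2).

\begin{lemma}\label{lem:rp-lower}
$\rp\leq\sz_i$.
\end{lemma}

\begin{proof}
We may assume that $\sz_i<\mathfrak c$. Let $\mathcal A$ witness $\sz_i$. For
$A\in\mathcal A$ put $c^A_n=z_n(A\cap J_n)\in[-1,1]$. We show that the sets
\[
 R(A,\sigma,q)=\{n:\sigma c_n^A\geq b(n)^{-q}\}
 \qquad(A\in\mathcal A,\ \sigma=\pm1,\ q\in\mathbb Q)
\]
are as in Definition~\ref{def:rp}.

Given $X_0,X_1$, let $\tau=1_{X_0}-1_{X_1}$. For each real $x\in(0,1)$, the
sequence $(\tau(n)b(n)^x)_n$ yields a series in $\CC$ by \eqref{eq:hat}.
Since $|\mathcal A|<\mathfrak c$, there are $x<y$, a set $A\in\mathcal A$, and
a sign $\sigma$ such that the series for $x$ and for $y$ both have sum
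$\sigma\infty$ on $A$. Therefore
\begin{equation}\label{eq:two-scales}
 \sum_n\sigma c_n^A\tau(n)b(n)^x=+\infty
 \quad\text{and}\quad
 \sum_n\sigma c_n^A\tau(n)b(n)^y=+\infty.
\end{equation}
Take a rational $q\in(x,y)$, and put $R_0=R(A,\sigma,q)$ and
$R_1=R(A,-\sigma,q)$.

Outside $R_0\cup R_1$, the terms of the first series in \eqref{eq:two-scales}
are bounded in absolute value by the summable sequence $b(n)^{x-q}$. So
$\tau(n)\neq0$ for infinitely many $n\in R_0\cup R_1$. For large such $n$, the
$n$th term of the second series has absolute value at least
$b(n)^{y-q}>\sum_{m<n}b(m)$. It outweighs all earlier terms together, and the
partial sums are eventually positive, so this term is positive. Hence
$R_0\cap X_1$ and $R_1\cap X_0$ are finite, while $R_0\cap X_0$ or
$R_1\cap X_1$ is infinite.
\end{proof}

\begin{lemma}\label{lem:rp-upper}
$\sz_i\leq\max\{\rp,\cofN\}$.
\end{lemma}

\begin{proof}
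Let $N_k,\delta_k$ be given by Lemma~\ref{lem:cells} for $d=k+1$ and
$\eta=4^{-k-1}$. Let $\mathcal R$ witness $\rp$ on the countable set
$\{(k,j):j<2^{k+1}\}$. For $(I_k,V_k)_k\in\mathcal W$, apply that lemma to the
$v\in V_k$ with $\|v\|_1\geq N_k$ and $\|v\|_\infty\leq\delta_k$, obtaining
sets $B_{k,j}\subseteq I_k$. Our family consists of all the resulting sets
\[
 A=\bigcup_{(k,j)\in R}B_{k,j}\qquad(R\in\mathcal R).
\]

Given $a\in\CC$, choose $g$ such that $|a_n|\leq\delta_k/2$ for $n\geq g(k)$
and $\sum_{n=m}^{g(m)}|a_n|\geq1+\max_{k\leq m}N_k$. Apply
Lemma~\ref{lem:capture} with $\eta_k=\min\{2^{-k},\delta_k/2\}$. From some
$k_0$ on, $v_k$ is among the vectors to which Lemma~\ref{lem:cells} was
applied. The disjoint sets
\[
 X_i=\{(k,j):k\geq k_0\text{ and }(-1)^iv_k(B_{k,j})\geq1\}\qquad(i<2)
\]
have infinite union. Choose $R\in\mathcal R$ with, say, $R\cap X_0$ infinite
and $R\cap X_1$ finite; the other case is symmetric.

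Let $v=\sum_{k\geq k_0}v_k$. The positive terms of $v$ in $A$ have infinite
sum. Apart from finitely many, its negative terms in $A$ have absolute sum at
most $\sum_k2^{k+1}4^{-k-1}$. Since $a-v$ is absolutely summable on $A$, we
get $\sum_{n\in A}a_n=+\infty$.
\end{proof}

We need two further lower bounds. Join distinct $x,y\in2^\omega$ in the graph
$G_1$ if they differ in exactly one coordinate, and in the graph $E_0$ if they
differ in finitely many. Let $\chi(G)$ be the least number of closed
$G$-independent sets covering $2^\omega$. Gaspar and Geschke \cite{GG} studied
and separated the Borel versions of these two numbers.

\begin{lemma}\label{lem:graphs}
$\chi(G_1)\leq\cv$ and $\chi(E_0)\leq\rrf$.
\end{lemma}

\begin{proof}
The map $x\mapsto((-1)^{x(0)+\cdots+x(n)})_n$ is continuous from $2^\omega$
into $[-1,1]^\omega\setminus\ell^1$. The images of two $G_1$-neighbors have a
finitely supported midpoint. So the preimage of a compact convex set missing
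$\ell^1$ is closed and $G_1$-independent. This proves the first inequality.

For the second, let $e_n(x)=\sum_{i<n}x(i)2^i$, and let $a^x\in\CC$ be the
series obtained from $(3^{e_n(x)})_n$ by \eqref{eq:hat}. Consider the closed
sets
\[
 C(\pi,q,m)=\{x:q\leq|S_j^\pi(a^x)|\leq2q\text{ for all }j\geq m\},
\]
where $q>0$ is rational. Every $a^x$ has sum zero, so these sets cover
$2^\omega$ when $\pi$ ranges over a witness for $\rrf$.

If $x,y$ are $E_0$-neighbors, then $e_n(y)-e_n(x)$ is eventually a constant
integer $d\neq0$. Thus $a^y-3^da^x$ is finitely supported with sum zero, and
$S_j^\pi(a^y)=3^dS_j^\pi(a^x)$ for all large $j$. Hence no $C(\pi,q,m)$
contains both $x$ and $y$.
\end{proof}

\section{Four models}\label{sec:models}

The \emph{$\mathbb P$-model} is the extension of a model $V$ of CH by the
countable support iteration of $\mathbb P$ of length $\omega_2$. For the
proper tree forcings below we use the following standard facts
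\cite{BJ,BL,Blass}.
\begin{itemize}
\item The model satisfies $\mathfrak c=\aleph_2$, the intermediate models
satisfy CH, and any $\aleph_1$ reals lie in one intermediate model.
\item If $\mathbb P$ has the Sacks property, so does the iteration, and then
$\cofN=\aleph_1$.
\item If $\mathbb P$ preserves P-points, so does the iteration, and then
$\rea=\aleph_1$.
\item Sacks and Silver forcing are proper and have the Sacks property, and
Sacks forcing preserves P-points.
\end{itemize}

Identify $2^\omega$ with $\mathcal P(\omega)$. Zapletal's $E_0$-forcing
$\mathbb E_0$ \cite{Zapletal} consists of the sets
\[
 p=\Bigl\{x\mathbin\triangle\bigcup_{i\in X}F_i:X\subseteq\omega\Bigr\},
\]
ordered by inclusion, where the \emph{blocks} $F_i$ are successive and
$x\subseteq\omega$ contains no $\min F_i$. Silver forcing is the suborder in
which all blocks are singletons. The next lemma is known; see
\cite{Zapletal}. We include a proof, which uses Hindman's theorem in the
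manner familiar from Matet forcing.

\begin{lemma}\label{lem:E0}
$\mathbb E_0$ is proper, has the Sacks property, and preserves P-points.
\end{lemma}

\begin{proof}
For $s\subseteq n$, let $p(n,s)$ be the subcondition given by $X\cap n=s$.
Write $q\leq_np$ if $q\subseteq p$ and the first $n$ blocks agree; then
$q(n,s)\subseteq p(n,s)$ for all $s$. Closing any condition
$r\subseteq p(n,s)$ under symmetric differences with $F_0,\ldots,F_{n-1}$
gives $q\leq_np$ with $q(n,s)=r$. If $p_{n+1}\leq_np_n$ for all $n$, then
$q=\bigcap_np_n$ is a condition and $q\leq_np_n$. Consequently, given names
$\dot\alpha_n$ for ordinals, every condition has an extension $q$ such that
each $q(n,s)$ decides $\dot\alpha_n$. This fusion gives properness and the
Sacks property as usual.

Let $U$ be a P-point and $\dot Z$ a name for a subset of $\omega$. We may
assume that each $p(n,s)$ decides whether $n\in\dot Z$. For finite $s$, let
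\[
 Z_s=\{n:p(n,s\cap n)\Vdash n\in\dot Z\}.
\]
By Hindman's finite unions theorem \cite{Hindman}, there are successive sets
$H_0,H_1,\ldots$ such that the truth value of $Z_s\in U$ is constant on the
family $\mathcal H$ of their nonempty finite unions. Replacing $\dot Z$ by its
complement if necessary, assume that $Z_s\in U$ for $s\in\mathcal H$. Take
$Y\in U$ almost contained in all these $Z_s$.

Choose $\max H_0<n_0<n_1<\cdots$ so that $[n_j,n_{j+1})$ contains one of the
sets $H_i$, which we call $H'_j$, and so that $Y\setminus n_{j+1}\subseteq Z_s$
whenever $s\in\mathcal H$ and $s\subseteq n_j$. For some residue class $D$
modulo $3$,
\[
 Y'=Y\cap\bigcup_{j\in D}[n_{j+2},n_{j+3})\in U.
\]
Let $q\subseteq p$ be given by the sets $X=H_0\cup\bigcup_{j\in D'}H'_j$ with
$D'\subseteq D$. For such $X$, if $j\in D$ and $n\in Y\cap[n_{j+2},n_{j+3})$,
then $s=X\cap n$ belongs to $\mathcal H$ and is contained in $n_{j+1}$. Thus
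$p(n,s)\Vdash n\in\dot Z$. It follows that $q\Vdash Y'\subseteq\dot Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}(1) and (2)]
Every Silver condition contains a $G_1$-edge. It is therefore not contained in
a given closed $G_1$-independent set, and so has an extension disjoint from
that set. Hence the Silver real added at a given stage avoids all such sets
coded earlier, and $\chi(G_1)=\aleph_2$ in the Silver model. There
$\cofN=\aleph_1$, while $\rrfi=\aleph_2$ by Lemmas~\ref{lem:cv-lower}
and~\ref{lem:graphs}.

In the same way, $\chi(E_0)=\aleph_2$ in the $\mathbb E_0$-model, so
$\rrf=\aleph_2$ there. By Lemma~\ref{lem:E0}, this model satisfies
$\rea=\cofN=\aleph_1$. Theorem~\ref{thm:bounds}(1) gives
$\rrfi=\rri=\aleph_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}(3)]
Start with a model $V$ of MA and $\mathfrak c=\aleph_2$. Iterate $\omega_1$
times with finite support, forcing at each step with amoeba forcing and then
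with Mathias forcing relative to a nonprincipal ultrafilter. The iteration is
ccc. Each step adds a null set covering all earlier null sets and an infinite
set split by no earlier set. So $\cofN=\rea=\aleph_1$, and hence
$\rri=\aleph_1$, in the extension.

We show that $\rp>\aleph_1$ there, by the argument of Easton's lemma. Let
$\dot R_\xi$, $\xi<\omega_1$, be names for subsets of $\omega$. For infinite
$X\in V$, let $\beta_\xi(X)$ be the Boolean value of
``$\dot R_\xi\cap X$ is finite''. If $Y\subseteq^*X$, then
$\beta_\xi(Y)\geq\beta_\xi(X)$. For each $\xi$, every infinite set has an
infinite subset on whose infinite subsets $\beta_\xi$ is constant. Otherwise
we could build a $\subseteq^*$-decreasing $\omega_1$-sequence with strictly
increasing Boolean values, contrary to the ccc.

In $V$, every $\subseteq^*$-decreasing sequence of infinite sets of length at
most $\omega_1$ has an infinite lower bound. So one infinite $X$ works for all
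$\xi$. Split it in $V$ into infinite sets $X_0,X_1$. Then
$\beta_\xi(X_0)=\beta_\xi(X_1)$ for all $\xi$, so no $\dot R_\xi$ has infinite
intersection with exactly one of them. Lemma~\ref{lem:rp-lower} now gives
$\sz_i>\aleph_1$.
\end{proof}

For the last model we recall the fusion machinery of Baumgartner and Laver
\cite{BL} for the Sacks iteration $\mathbb S_{\omega_2}$. For a perfect tree
$T$ and $s\in2^k$, let $T*s$ be the subtree obtained by following $s$ at the
first $k$ splitting nodes. For finite $F\subseteq\omega_2$ and
$\sigma:F\to2^k$, let $q*\sigma$ be $q$ with $q(\gamma)$ replaced by
$q(\gamma)*\sigma(\gamma)$ for $\gamma\in F$. These conditions form a maximal
antichain below $q$. Write $q'\leq_{F,k}q$ if $q'*\sigma\leq q*\sigma$ for all
$\sigma$. If $q_{k+1}\leq_{F_k,k}q_k$ for all $k$, where the $F_k$ increase
and cover all the supports, then the $q_k$ have a common extension.

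Call conditions $r_\tau\leq q*\tau$, for $\tau:F\to2^k$, \emph{coherent} if
$\tau\rest\gamma=\tau'\rest\gamma$ implies
$r_\tau\rest\gamma=r_{\tau'}\rest\gamma$ for every $\gamma$. They can then be
amalgamated to a condition $q'\leq_{F,k}q$ with $q'*\tau$ equivalent to
$r_\tau$. Indeed, let $q'(\gamma)$ name the union of the trees
$r_\tau(\gamma)$ over those $\tau$ with $r_\tau\rest\gamma$ in the generic
filter. In particular, for any $r\leq q*\sigma$ there is $q'\leq_{F,k}q$ with
$q'*\sigma$ equivalent to $r$. To see this, let $r_\tau$ follow $r$ below the
first coordinate where $\tau$ differs from $\sigma$, and follow $q*\tau$ from
there on.

In an intermediate model $V[G_\gamma]$, the rest of the iteration consists of
the \emph{tails} $q\rest[\gamma,\omega_2)$ of conditions from $V$. It is
equivalent to the Sacks iteration of $V[G_\gamma]$ \cite{BL}, and the above
applies to it as well.

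\begin{lemma}\label{lem:sacks}
In the Sacks model, $\mathcal P(\omega)\cap V$ witnesses $\rp=\aleph_1$.
\end{lemma}

\begin{proof}
Suppose that $p_0$ forces $\dot X_0,\dot X_1$ to be disjoint with infinite
union. Let $\alpha\leq\omega_2$ be least such that some $p\leq p_0$ forces one
of them to have an infinite subset in $V[G_\alpha]$. By symmetry, and after
extending $p$, we have an $\mathbb S_\alpha$-name $\dot Y$ for an infinite set
with $p\Vdash\dot Y\subseteq\dot X_0$. By minimality, $p$ forces that
$\dot X_1$ has no infinite subset in $V[G_\gamma]$ for any $\gamma<\alpha$.

\begin{claim}
Let $\gamma<\alpha$ and $p\rest\gamma\in G_\gamma$. In $V[G_\gamma]$, let $r$
be a tail extending $p\rest[\gamma,\omega_2)$, let
$E\subseteq[\gamma,\omega_2)$ be finite, and let $k<\omega$. For all but
finitely many $n$, some $r'\leq_{E,k}r$ forces $n\notin\dot X_1$.
\end{claim}

\begin{proof}[Proof of the claim]
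By CH, every infinite $W\subseteq\omega$ in $V[G_\gamma]$ belongs to a
P-point, which the rest of the iteration preserves. So it is forced that $W$
has an infinite subset in $V[G_\gamma]$ that is contained in or disjoint from
$\dot X_1$. Below $r$, only the second alternative is possible.

Suppose that the set $W$ of exceptions is infinite. Treat the finitely many
$\sigma:E\to2^k$ in turn, each time shrinking $W$, extending the $\sigma$-part
of the condition, and amalgamating. We obtain an infinite $W'\subseteq W$ and
$r'\leq_{E,k}r$ forcing $W'\cap\dot X_1=\varnothing$. This contradicts the
definition of $W$.
\end{proof}

\begin{claim}
Let $q\leq p$, let $F$ be finite, and let $\sigma:F\to2^k$. There are $n>k$
and $q'\leq_{F,k}q$ such that $q'\Vdash n\notin\dot X_1$ and
$q'*\sigma\Vdash n\in\dot X_0$.
\end{claim}

\begin{proof}[Proof of the claim]
For $\gamma\in F\cap\alpha$ and $s\in2^k\setminus\{\sigma(\gamma)\}$, let
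$r_{\gamma,s}$ be $q\rest[\gamma,\omega_2)$ with $q(\gamma)$ replaced by
$q(\gamma)*s$, and let $E_\gamma=F\setminus(\gamma+1)$. The preceding claim,
applied to $r_{\gamma,s}$, $E_\gamma$, and $k$, gives an
$\mathbb S_\gamma$-name for a bound on the exceptions.

Choose $u\leq(q*\sigma)\rest\alpha$ in $\mathbb S_\alpha$ that decides these
finitely many bounds and forces $n\in\dot Y$ for some $n$ larger than all of
them and than $k$. Each bound is already decided by the corresponding
$u\rest\gamma$. After extending $u$ finitely many more times, we have tails
$r'_{\gamma,s}$ such that $u\rest\gamma$ forces
\[
 r'_{\gamma,s}\leq_{E_\gamma,k}r_{\gamma,s}
 \quad\text{and}\quad r'_{\gamma,s}\Vdash n\notin\dot X_1.
\]

Let $\tau:F\to2^k$. If $\tau\rest\alpha=\sigma\rest\alpha$, put
\[
 r_\tau=u^\frown\bigl((q*\tau)\rest[\alpha,\omega_2)\bigr).
\]
This condition forces $n\in\dot Y\subseteq\dot X_0$, and so
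$n\notin\dot X_1$. Otherwise, let $\gamma<\alpha$ be the first coordinate
where $\tau$ and $\sigma$ differ, and put
\[
 r_\tau=(u\rest\gamma)^\frown
 \bigl(r'_{\gamma,\tau(\gamma)}*(\tau\rest E_\gamma)\bigr).
\]
This condition also forces $n\notin\dot X_1$. The conditions
$r_\tau\leq q*\tau$ are coherent, and their amalgamation is the required $q'$.
\end{proof}

Build a fusion sequence $(q_k,F_k)$ below $p$, passing from $q_k$ to $q_{k+1}$
by applying the second claim to every $\sigma:F_k\to2^k$ in turn. Let
$R\in V$ be the set of all the numbers $n$ chosen. Then $q_{k+1}$ forces that
$R\cap\dot X_0$ has an element above $k$. So a common extension of the $q_k$
forces that $R\cap\dot X_0$ is infinite and $R\cap\dot X_1$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}(4)]
The Sacks model satisfies $\rp=\cofN=\aleph_1$ and $\mathfrak c=\aleph_2$.
Apply Lemma~\ref{lem:rp-upper}.
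\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{thm:main} and~\ref{thm:models} decide all five parts of
Question~\ref{q:main}. We close with three consequences.

Let $\covED$ be the least size of a family
$\mathcal H\subseteq\prod_n(n+1)$ such that every infinite partial function
$e$ with $e(n)\leq n$ agrees infinitely often with some member of
$\mathcal H$. Hru\v s\'ak, Meza-Alc\'antara, and Minami \cite{HMM} proved that
$\max\{\bb,\covED\}=\nonM$. The next bound therefore sharpens the lower bound
in \eqref{eq:rodrigues}. Its proof uses the orthogonal sign vectors of
\cite{Rodrigues}.

\begin{corollary}
In ZFC, $\covED\leq\sr$.
\end{corollary}

\begin{proof}
Take successive intervals $I_n$ of length $2^{n+1}$ and pairwise orthogonal
vectors $x_{n,0},\ldots,x_{n,n}\in\{-1,1\}^{I_n}$. Any two differ on half of
$I_n$. So for $y\in\{-1,1\}^\omega$, at most one $x_{n,j}$ differs from $y$ on
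at most a fifth of $I_n$. Let $h_y(n)$ be this $j$, or $0$ if there is none.

Given $e$, form the pattern that has $x_{n,e(n)}$ and the uniform measure on
$I_n$ for each $n$ in the domain of $e$. If $y$ is a $1/5$-match, then $h_y$
agrees with $e$ infinitely often. Thus $\covED\leq\nonE{1/5}=\sr$.
\end{proof}

\begin{corollary}
In ZFC, $\sz=\sz_o\leq\rr=\nonM\leq\sz_i$. If $\sz_i>\cofN$, then
$\sz_i=\rp$.
\end{corollary}

\begin{proof}
We have $\sz\leq\sz_i$, and $\bb\leq\rea\leq\sz_i$ by
\cite[Theorem~3.8]{Blass} and Theorem~\ref{thm:bounds}(2). Now use
Theorems~\ref{thm:main} and~\ref{thm:known}. The last statement follows from
Theorem~\ref{thm:bounds}(2).
\end{proof}

\begin{corollary}
If $\rri>\cofN$, then $\cv=\rrfi=\rri\leq\min\{\rea,\rrf\}$.
\end{corollary}

\begin{proof}
Under this hypothesis, Theorem~\ref{thm:bounds}(1) reads
$\cv\leq\rrfi\leq\rri\leq\cv\leq\rea$, and $\rrfi\leq\rrf$ by definition.
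\end{proof}

We have not determined $\rrf$, and we do not know whether $\cofN$ can be
removed from the characterizations in Theorem~\ref{thm:bounds}. In particular,
the following remains open. A counterexample would have to satisfy
$\rri\leq\cofN$.

\begin{question}
Does ZFC prove that $\rrfi=\rri$?
\end{question}

\end{document}
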